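# Close local rings and transcendental perfectoid Hilbert–Kunz multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every complete local domain of characteristic $p$, of positive dimension and with perfect residue field, agrees to any prescribed order with a domain of mixed characteristic whose perfectoidization is almost isomorphic to an untilt of its perfection. The Hilbert–Kunz multiplicity and the $F$-signature of the first ring are then equal to the perfectoid Hilbert–Kunz multiplicity and the perfectoid signature of the second. As a consequence, for every prime $p$ the perfectoid Hilbert–Kunz multiplicity takes transcendental values.

## 0. Introduction

The tilting correspondence [Sch], which goes back to the field of norms [FW] and to the theory of close local fields [De], compares highly ramified $p$-adic rings with rings of characteristic $p$. In commutative algebra it lies behind the proofs of the direct summand conjecture [An] and of the Cohen–Macaulay property of absolute integral closures [Bh]. It also suggests mixed characteristic versions of the invariants defined by the Frobenius map. The most studied of these invariants are the Hilbert–Kunz multiplicity $e_{\rm HK}$ [Mo] and the $F$-signature $s$ [HL], [Tu]. Their counterparts $e_{\rm perfd}$ and $s_{\rm perfd}$ were introduced by Cai, Lee, Ma, Schwede and Tucker [CLMST], who proved that they characterize regularity and applied them to extended plus closure and to local fundamental groups.

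Little is known about the values of the new invariants. They are normalized lengths of modules over a perfectoidization, and this ring is rarely explicit. In the cases which can be computed from the general theorems of [CLMST], such as parameter ideals and the signature of quasi-étale quotients of regular rings, the answer is rational. In characteristic $p$, Brenner [Br] found irrational Hilbert–Kunz multiplicities, and transcendental ones have appeared recently, cf. [As, §7]. As far as we know, it has remained open whether $e_{\rm perfd}$ can be irrational in mixed characteristic.

In this paper we prove that it can be transcendental, for every $p$ (Theorem 3). This follows from a general comparison (Theorem 2). Let $(S,\mathfrak n)$ be any complete local domain of characteristic $p$ and positive dimension with perfect residue field, and let $N\geqslant 1$. We construct a domain $(R,\mathfrak m)$ of mixed characteristic and of the same dimension such that
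$$R/\mathfrak m^N\simeq S/\mathfrak n^N,\qquad s_{\rm perfd}(R)=s(S),\qquad e_{\rm perfd}(J_R)=e_{\rm HK}(J)$$
for all pairs of corresponding ideals $J\supset\mathfrak n^N$ and $J_R\supset \mathfrak m^N$. The singularity of $S$ is not assumed to be isolated, Cohen–Macaulay or liftable to characteristic $0$.

The delicate point is to obtain equalities. Already in characteristic $p$, the general results on small perturbations of a ring only say that its invariants change slightly [PS]. We therefore first present $S$ as a finite cover of a regular ring which is ramified along a single coordinate hyperplane $t=0$. Then we replace the relation $p=0$ by $p=t^e$, where $e$ is large compared with the ramification. The difference between the perfection of $S$ and the base change of $S$ to the perfection of the regular ring is killed by a fixed power of $t$. For this reason one congruence modulo $t^e$ controls all powers of Frobenius at once.

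The paper is organized as follows.

Section 1 recalls the necessary facts about perfectoid rings, normalized length and the invariants of [CLMST]. In Section 2 we choose the Noether normalization of $S$. The device of adding $p$-th powers to the coordinates is borrowed from the construction of étale covers of affine spaces in [Ke], [Ac].

The ring $R$ is constructed in Section 3. In Section 4 we use a form of Krasner's lemma to map $R$ to an untilt of $S_{\rm perf}$, and we identify this untilt with the perfectoidization of $R$ up to an almost isomorphism. For a discrete valuation ring $S$ this is the situation of [De]. Noetherian tilts of log-regular rings were studied in [INS].

In Section 5 we compare the invariants. Finally, in Section 6 we construct for each $p$ a transcendental Hilbert–Kunz multiplicity over $\mathbb F_p$ and transfer it to mixed characteristic. The characteristic $p$ part of that section follows the method of [Br], cf. also [Vr], applied to a projective bundle over an abelian surface of the kind used in [KLM] to produce transcendental volumes. It is included in order to have a complete proof for every prime.

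Two restrictions should be kept in mind. The definitions in [CLMST] involve the choice of a Noether normalization, and our equalities are proved for the one which comes with the construction of $R$. Also, in our rings $p$ lies in a high power of the maximal ideal.

## 1. Preliminaries

Everywhere $k$ is a perfect field of characteristic $p$, $W=W(k)$, and $q$ denotes a power of $p$. Complete local rings are assumed to be Noetherian. For $d\geqslant 1$, set
$$A=W[[x_2,\dots ,x_d]],\qquad A'=k[[u,x_2,\dots ,x_d]].$$

### 1.1. Untilts and perfectoidization

We use perfectoid rings in the sense of [BMS, §3] and need the following three facts.

a) Let $C$ be a perfect $\mathbb F_p$-algebra which is complete with respect to a non-zero-divisor $u$. Set $C^\sharp=W(C)/(p-[u])$ and denote by $a^\sharp$ the image of $[a]$. Then $C^\sharp$ is a $p$-complete and $p$-torsion-free perfectoid ring, $u^\sharp=p$ and $C^\sharp/p=C/u$. The construction is functorial in $(C,u)$, cf. [BMS, §3], [CS, §2.1].

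Let $A_\infty$ be the $p$-adic completion of $A[p^{1/p^\infty},x_2^{1/p^\infty},\dots ,x_d^{1/p^\infty}]$. It is flat over $A$. It is the ring $C^\sharp$ for $C$ the $u$-adic completion of $A'_{\rm perf}$, and in particular $A_\infty/p=A'_{\rm perf}/u$.

An $A_\infty$-module is *almost zero* if it is killed by all $p^{1/q}$. A map is an *almost isomorphism* if its kernel and cokernel are almost zero. Almost isomorphisms are preserved by tensor products.

b) For any finite $A_\infty$-algebra $D$ there is an initial perfectoid $D$-algebra $D_{\rm perfd}$ [BS, Theorem 10.11].

c) If $T$ is a perfectoid $A_\infty$-algebra, then the ring $T^\circ$ of power-bounded elements of $T[1/p]$ is perfectoid, and $T\to T^\circ$ is an almost isomorphism [BMS, Lemmas 3.20, 3.21], [CS, §2.1].

### 1.2. Normalized length

Let $\lambda$ be Faltings' normalized length, cf. [GR, §14.5], [CLMST, §2.2]. It is defined for $A_\infty$-modules which are killed by a power of $(p,x_2,\dots ,x_d)$, in three steps.

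- If $M$ comes by base change from a module $M_q$ of finite length over $A[p^{1/q},x_2^{1/q},\dots ,x_d^{1/q}]$, then $\lambda(M)=\ell(M_q)/q^d$.
- For a finitely generated $M$ one takes the infimum over the modules of this kind which map onto $M$.
- In general one takes the supremum over finitely generated submodules.

The same definition applies to $A'_{\rm perf}$-modules, with $u$ in place of $p$.

The function $\lambda$ is additive in short exact sequences (loc. cit.). We need two further properties.

a) *Almost isomorphic modules have the same normalized length.* Indeed, a finitely generated almost zero module is, for some $m,r$ and all $q$, a quotient of $(A_\infty/(p^{1/q},x_2^m,\dots ,x_d^m))^r$. The latter module has length $rm^{d-1}/q$.

b) *For modules over $A_\infty/p=A'_{\rm perf}/u$ the two normalized lengths coincide.* Indeed, in the above infimum it is enough to use modules killed by $p$, resp. by $u$, and modulo these elements the two towers of rings are the same.

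### 1.3. The invariants

Let $R$ be a complete local domain of dimension $d$ with residue field $k$. Let $E_R$ be the injective hull of $k$ and let $\eta$ generate its socle. For an $R$-module $M$, set
$$I(M)=\operatorname{Ker}\,(M\longrightarrow E_R\otimes_RM,\quad z\mapsto \eta\otimes z).$$
Equivalently, $z\in I(M)$ if and only if the map $R\to M$, $1\mapsto z$, does not split [CLMST, §2.1].

Suppose that $R$ has mixed characteristic and that a Noether normalization $A\subset R$ is chosen. Set $R_{\rm perfd}=(R\otimes_AA_\infty)_{\rm perfd}$. By definition [CLMST], for an ideal $J$ primary to the maximal ideal,
$$e_{\rm perfd}(J)=\lambda(R_{\rm perfd}/JR_{\rm perfd}),\qquad s_{\rm perfd}(R)=\lambda(R_{\rm perfd}/I(R_{\rm perfd})).$$
If $J$ is the maximal ideal one writes $e_{\rm perfd}(R)$.

Suppose that $S$ is a complete local domain of characteristic $p$ with residue field $k$ and with a Noether normalization $A'\subset S$. It is proved in [CLMST] that
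$$e_{\rm HK}(J)=\lambda(S_{\rm perf}/JS_{\rm perf}),\qquad s(S)=\lambda(S_{\rm perf}/I(S_{\rm perf})).\tag{1}$$

## 2. A normalization ramified along one hyperplane

In Sections 2–5, $(S,\mathfrak n)$ is a complete local domain of characteristic $p$ and dimension $d\geqslant1$ with residue field $k$. Its normalization is denoted by $\widetilde S$.

**Proposition 2.1.** *There are subrings $P\subset Q\subset B\subset S$ of the form*
$$P=k[[t,x_2,\dots ,x_d]],\qquad Q=k[[y_1,\dots ,y_d]],\qquad B=Q[Z]/(F),$$
*where $F$ is monic, such that $S$ is finite over $P$, $B[1/t]=S[1/t]$, and this ring is étale over $P[1/t]$.*

*Proof.* By the Cohen–Gabber theorem [KS] there is a subring $Q=k[[y_1,\dots ,y_d]]$ over which $S$ is finite and generically separable. Choose $z\in\mathfrak n$ which generates the extension of fraction fields. Let $F\in Q[Z]$ be its minimal polynomial, let $g\ne0$ be the discriminant of $F$, and set $B=Q[z]$. Then $B[1/g]$ is étale over $Q[1/g]$. Hence it is normal and coincides with $S[1/g]$.

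Set $t=y_1g^p$ and extend it to a system of parameters $t,h_2,\dots ,h_d$ of $Q$. For $2\leqslant i\leqslant d$, set
$$x_i=y_it^p+h_i^p .$$
Then $t,x_2,\dots ,x_d$ is again a system of parameters, so $Q$ is finite and free over $P=k[[t,x_2,\dots ,x_d]]$. The module $\Omega_{Q/k}$ is free on $dy_1,\dots ,dy_d$, and
$$dt=g^p\,dy_1,\qquad dx_i=t^p\,dy_i .$$
Since $g$ divides $t$, we get $\Omega_{Q/P}[1/t]=0$. So $Q[1/t]$ is étale over $P[1/t]$, and the proposition follows. $\square$

The ring $B$ is finite and free over $P$. Fix an integer $c\geqslant1$ such that $t^c$ is divisible by the discriminant of $B$ over $P$ and belongs to the Fitting ideal $\operatorname{Fitt}_0(\Omega_{B/P})\subset B$.

**Lemma 2.2.** *We have $t^c\widetilde S\subset B$. The maps $B\otimes_PP_{\rm perf}\to S_{\rm perf}$ and $S\otimes_PP_{\rm perf}\to S_{\rm perf}$ are injective, and their cokernels are killed by $t^c$.*

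*Proof.* Let $K\subset L$ be the fraction fields of $P\subset S$. Since $L/K$ is separable, $L\otimes_KK_{\rm perf}=L_{\rm perf}$. As $P_{\rm perf}$ is flat over $P$, this gives the injectivity.

The ring $P_{\rm perf}$ is normal, so the trace of $L_{\rm perf}/K_{\rm perf}$ maps $S_{\rm perf}$ into $P_{\rm perf}$. By Cramer's rule the discriminant multiplies $S_{\rm perf}$ into $B\otimes_PP_{\rm perf}$. The same argument for $L/K$ gives $t^c\widetilde S\subset B$. $\square$

## 3. Construction of the ring of mixed characteristic

Choose an integer $e$ prime to $p$ such that
$$n:=e-2c\geqslant c+1 .$$
Notice that $c$ was fixed first, so $n$ can be made arbitrarily large.

### 3.1. The rings $P_e$, $Q_e$, $B_e$

Lift $t$ to a series $\tilde t\in W[[y_1,\dots ,y_d]]$ without constant term. Set
$$Q_e=W[[y_1,\dots ,y_d]]/(p-\tilde t^{\,e})$$
and denote by $\pi$ the image of $\tilde t$. Then $Q_e$ is a regular local ring of dimension $d$, $\pi^e=p$, and $Q_e/\pi^e=Q/t^e$. The last ring has dimension $d-1$. Therefore $\pi\ne0$ and $Q_e$ has characteristic $0$.

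Lift the classes of $x_2,\dots ,x_d$ modulo $t^e$ to $Q_e$. Together with $\pi$, these lifts form a system of parameters. They define a homomorphism to $Q_e$ from the regular local ring
$$P_e=A[\pi]/(\pi^e-p),$$
and $Q_e$ is finite and free over $P_e$.

Finally, lift $F\bmod t^e$ to a monic polynomial $F_e\in Q_e[Z]$ and set $B_e=Q_e[Z]/(F_e)$. The ring $B_e$ is finite and free over $P_e$, and we have compatible identifications
$$P_e/\pi^e=P/t^e,\qquad B_e/\pi^e=B/t^e,\qquad \pi\leftrightarrow t.\tag{2}$$
In particular, $B_e$ is local.

**Lemma 3.1.** *There is a presentation $B_e=P_e[Y_1,\dots ,Y_r]/(G_1,\dots ,G_r)$ such that $\Delta=\det(\partial G_i/\partial Y_j)$ divides $\pi^c$ in $B_e$. In particular, $B_e[1/\pi]$ is étale over $P_e[1/\pi]$.*

*Proof.* Write $B_e=P_e[Y_1,\dots ,Y_{r-1}]/\mathfrak k$, and let $\mathfrak M$ be the preimage of the maximal ideal. Being a hypersurface over $Q_e$, the ring $B_e$ is a complete intersection of dimension $d$. So $\mathfrak k$ is generated locally at $\mathfrak M$ by $r-1$ of its elements $G_1,\dots ,G_{r-1}$. They generate $\mathfrak k$ after inverting some $h\notin\mathfrak M$. Since $h$ is a unit in $B_e$, we can take $G_r=hY_r-1$.

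The element $\Delta$ generates $\operatorname{Fitt}_0(\Omega_{B_e/P_e})$. Fitting ideals commute with base change, so by (2) we have $\pi^c\in(\Delta,\pi^e)$. Since $e>c$, it follows that $\pi^c\in(\Delta)$. $\square$

### 3.2. The ring $R$

By Lemma 2.2, $\mathfrak a=t^cS$ is an ideal of $B$ which contains $t^c$. Let $\mathfrak a_e$ be the ideal of $B_e$ which contains $\pi^c$ and corresponds to $\mathfrak a$ under (2). Set
$$R=\pi^{-c}\mathfrak a_e\subset B_e[1/\pi].$$

**Proposition 3.2.**

a) *$R$ is a finite $B_e$-algebra, and* (2) *induces a ring isomorphism $R/\pi^n\simeq S/t^n$.*

b) *$R$ is a complete local domain of mixed characteristic and dimension $d$ with residue field $k$, and $A\subset R$ is a Noether normalization.*

c) *If $S$ is normal, Cohen–Macaulay or Gorenstein, then so is $R$.*

*Proof.* a) We have $\mathfrak a^2=t^c\mathfrak a$. The ideals $\mathfrak a_e^2$ and $\pi^c\mathfrak a_e$ both contain $\pi^{2c}$, hence $\pi^e$. So they are equal by (2), which means that $R$ is a ring.

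The ideal $t^n\mathfrak a$ contains $t^e$. This gives isomorphisms of modules
$$R/\pi^n\simeq\mathfrak a_e/\pi^n\mathfrak a_e=\mathfrak a/t^n\mathfrak a\simeq S/t^n .$$
Suppose that $a_1a_2=\pi^ca_3$ with $a_i\in\mathfrak a_e$, and let $\alpha_i\in\mathfrak a$ correspond to $a_i$ under (2). Then $\alpha_1\alpha_2\equiv t^c\alpha_3\bmod t^eB$, and therefore
$$(t^{-c}\alpha_1)(t^{-c}\alpha_2)\equiv t^{-c}\alpha_3\mod t^{n}B .$$
So our isomorphism is multiplicative.

b), c) The ring $R$ is finite over $A$, and it is local because $R/\pi=S/t$ is local. The same equality transfers the Cohen–Macaulay and Gorenstein properties, as $\pi$ is a non-zero-divisor.

Suppose that $S$ is normal. By Serre's criterion, to prove that $R$ is normal we must check that $R_{\mathfrak p}$ is regular whenever it has depth $\leqslant1$. If $\pi\notin\mathfrak p$, this follows from Lemma 3.1. Otherwise $\mathfrak p$ is an associated prime of $R/\pi$. The corresponding prime of $S$ is associated to $S/t$, so the localization of $S$ at it is a discrete valuation ring. Since $R/\pi^2\simeq S/t^2$, the maximal ideal of $R_{\mathfrak p}$ is principal, and $R_{\mathfrak p}$ is regular. Thus $R$ is normal and, being local, is a domain.

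In general, the construction of this subsection applies to $\widetilde S$ with the same $B$, $c$ and $e$. It gives a normal domain which contains $R$. So $R$ is a domain. $\square$

## 4. Krasner's lemma and the perfectoidization of $R$

### 4.1. The map to the untilt

Embed $A'$ into $P$ by $u=t^e$. Let $C$ be the $t$-adic completion of $S_{\rm perf}$, and let $P_\infty$ be the untilt of the $t$-adic completion of $P_{\rm perf}$. By n.1.1 a) there are homomorphisms
$$A_\infty\longrightarrow P_\infty\longrightarrow C^\sharp .$$
Since $(t^\sharp)^e=p$, the rule $\pi\mapsto t^\sharp$ makes $P_\infty$ a $P_e$-algebra. Modulo $p$ this structure is given by the natural map $P/t^e\to P_{\rm perf}/t^e$.

The ring $P_\infty$ is $\pi$-complete and $\pi$-torsion-free, and $P_\infty/\pi$ is flat over $P_e/\pi$. Hence $P_\infty$ is flat over $P_e$, cf. [St, Tag 0912].

**Proposition 4.1.** *There is a homomorphism of $P_e$-algebras $\varphi:R\to C^\sharp$ whose reduction modulo $\pi^n$ is the natural map $S/t^n\to S_{\rm perf}/t^n$.*

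*Proof.* Use the presentation from Lemma 3.1. Let $a\in(C^\sharp)^r$ lift the image of $(Y_1,\dots ,Y_r)$ under
$$B_e/\pi^e=B/t^e\longrightarrow S_{\rm perf}/t^e=C^\sharp/\pi^e.\tag{3}$$
Then $G(a)=\pi^ew$ with $w\in(C^\sharp)^r$.

The element $\Delta(a)$ divides $\pi^c$ modulo $\pi^e$. Since $C^\sharp$ is $\pi$-complete, it divides $\pi^c$. So there is a matrix $U$ over $C^\sharp$ such that $(\partial G/\partial Y)(a)\,U=\pi^c\cdot\mathrm{id}$. By Taylor's formula,
$$G(a+\pi^{e-c}Uv)=\pi^e\bigl(w+v+\pi^{e-2c}H(v)\bigr),$$
where $H$ is a vector of polynomials over $C^\sharp$. The map $v\mapsto-w-\pi^{e-2c}H(v)$ is a contraction and has a fixed point. We obtain a homomorphism of $P_e$-algebras $\varphi:B_e\to C^\sharp$ which agrees with (3) modulo $\pi^{e-c}$.

Suppose that $b\in\mathfrak a_e$ corresponds under (2) to $t^cs$, where $s\in S$. Then $\varphi(b)\equiv\pi^cs^\sharp\bmod\pi^{e-c}$. So the element $\varphi(\pi^{-c}b):=\pi^{-c}\varphi(b)$ lies in $C^\sharp$ and is congruent to $s^\sharp$ modulo $\pi^{n}$. This gives the required extension of $\varphi$ to $R$. $\square$

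### 4.2. Comparison up to bounded torsion

**Lemma 4.2.** *Let $f:M\to M'$ be a map of $\varpi$-complete and $\varpi$-torsion-free modules over a ring containing $\varpi$. Suppose that for some integers $a>b\geqslant0$ the kernel and the cokernel of $f\bmod\varpi^a$ are killed by $\varpi^b$. Then $f$ is injective and its cokernel is killed by $\varpi^b$.*

*Proof.* If $f(m)=0$, then $\varpi^bm\in\varpi^aM$. So $m=\varpi^{a-b}m_1$, and again $f(m_1)=0$. Repeating this, we get $m=0$.

Given $y_0\in M'$, choose successively $m_i$ and $y_{i+1}$ such that $\varpi^by_i=f(m_i)+\varpi^ay_{i+1}$. Then $\varpi^by_0=f\bigl(\sum_i\varpi^{i(a-b)}m_i\bigr)$. $\square$

By the snake lemma, the assumption on $f\bmod\varpi^a$ holds if this map is the reduction of some injective map between torsion-free modules whose cokernel is killed by $\varpi^b$. Below, that second map will be in characteristic $p$.

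**Proposition 4.3.**

a) *The map $R\otimes_{P_e}P_\infty\to C^\sharp$ induced by $\varphi$ is injective, and its cokernel is killed by $\pi^c$.*

b) *The map $R\otimes_AA_\infty\to C^\sharp$ is injective, and its cokernel is killed by $p^2$.*

*Proof.* a) The module $B_e\otimes_{P_e}P_\infty$ is finite and free over $P_\infty$. Modulo $\pi^{e-c}$, its map to $C^\sharp$ is the reduction of $B\otimes_PP_{\rm perf}\to S_{\rm perf}$. Since $e-c>c$, Lemmas 2.2 and 4.2 show that this map is injective and that its cokernel is killed by $\pi^c$.

By flatness, $R\otimes_{P_e}P_\infty$ is $\pi$-torsion-free. It contains $B_e\otimes_{P_e}P_\infty$ and coincides with it after inverting $\pi$. This proves a).

b) The extension $A'\subset P$ is generically separable, because $e$ is prime to $p$. Hence $P\otimes_{A'}A'_{\rm perf}\to P_{\rm perf}$ is injective. Fix a power $q_0\geqslant e$ of $p$. We claim that the cokernel is killed by $u^{1-1/q_0}$.

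Indeed, $P^{1/q}$ is generated over $A'^{1/q}$ by the elements $t^{i/q}$, $0\leqslant i<e$. Choose $0\leqslant j<e$ such that $jq\equiv i\bmod e$. Then $t^{i/q}=t^ju^{-\beta}$, where
$$\beta=\frac{jq-i}{eq}\in\mathbb Z[1/p],\qquad\beta\leqslant1-\frac1e\leqslant1-\frac1{q_0}.$$
This proves the claim.

Apply Lemma 4.2 with $\varpi=p^{1/q_0}$. We see that $P_e\otimes_AA_\infty\to P_\infty$ is injective and that its cokernel is killed by $p$. So the kernel and the cokernel of $R\otimes_AA_\infty\to R\otimes_{P_e}P_\infty$ are killed by $p$. The kernel is in fact zero, because $R\otimes_AA_\infty$ is $p$-torsion-free. It remains to use a). $\square$

### 4.3. The perfectoidization

Since $C^\sharp$ is perfectoid, the map from Proposition 4.3 b) extends to a homomorphism $\psi:R_{\rm perfd}\to C^\sharp$.

**Theorem 1.** *The map $\psi$ is an almost isomorphism.*

*Proof.* Set $D=R\otimes_AA_\infty$ and $T=R_{\rm perfd}$. Let $j:T\to T^\circ$ be the almost isomorphism from n.1.1 c). By Proposition 4.3 b), $C^\sharp\subset p^{-2}D\subset D[1/p]$. Consider the ring homomorphism
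$$\sigma:C^\sharp\subset D[1/p]\longrightarrow T[1/p].$$
Its image is a bounded subring, so it lies in $T^\circ$.

Both $\sigma\psi$ and $j$ are homomorphisms of $D$-algebras from $T$ to the perfectoid ring $T^\circ$. By the universal property of $T$ they are equal. Therefore $\operatorname{Ker}\psi\subset\operatorname{Ker}j$ is almost zero.

The composition $\psi[1/p]\circ\sigma$ is the identity on $D$, hence on $C^\sharp$. Let $y\in C^\sharp$. For any $q$ there is $w\in T$ such that $j(w)=p^{1/q}\sigma(y)$, and then $\psi(w)=p^{1/q}y$. So the cokernel of $\psi$ is almost zero as well. $\square$

## 5. Comparison of the invariants

### 5.1. Detecting splittings modulo $\pi^n$

The definition of the signature involves the whole injective hull, whereas $R$ and $S$ agree only to finite order. The following lemma removes this difficulty.

**Lemma 5.1.** *Let $R$ be a complete local domain and let $\pi$ be a non-zero element of its maximal ideal. Let $M$ be an $R$-module which has a flat submodule containing $\pi^cM$. Then for $n\geqslant c+1$,*
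$$I(M)=\operatorname{Ker}\,(M\longrightarrow E_R[\pi^n]\otimes_RM,\quad z\mapsto\eta\otimes z),$$
*where $E_R[\pi^n]$ is the annihilator of $\pi^n$ in $E_R$.*

*Proof.* Multiplication by $\pi^c$ on $M$ factors through a flat module. So $\pi^c$ kills $\operatorname{Tor}^R_1(E_R,M)$. The module $E_R$ is divisible, and for $i\geqslant1$ we have exact sequences
$$0\longrightarrow E_R[\pi^i]\longrightarrow E_R\overset{\pi^i}\longrightarrow E_R\longrightarrow0 .$$
The sequence for $i=1$ maps to the sequence for $i=n$ by the inclusion, the identity and $\pi^{n-1}$.

If $z\in I(M)$, then $\eta\otimes z\in E_R[\pi]\otimes M$ is the boundary of some $\tau\in\operatorname{Tor}_1^R(E_R,M)$. Its image in $E_R[\pi^n]\otimes M$ is the boundary of $\pi^{n-1}\tau=0$. The opposite inclusion is clear. $\square$

### 5.2. The comparison theorem

**Theorem 2.** *Let $(S,\mathfrak n)$ be a complete local domain of characteristic $p$ and dimension $d\geqslant1$ with perfect residue field $k$, and let $N\geqslant1$. Then there are a complete local domain $(R,\mathfrak m)$ of mixed characteristic and dimension $d$, a Noether normalization $W(k)[[x_2,\dots ,x_d]]\subset R$, and an isomorphism $R/\mathfrak m^N\simeq S/\mathfrak n^N$ with the following properties.*

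a) *If $J\supset\mathfrak n^N$ is a proper ideal of $S$ and $J_R\supset\mathfrak m^N$ is the corresponding ideal of $R$, then $e_{\rm perfd}(J_R)=e_{\rm HK}(J)$. In particular, $e_{\rm perfd}(R)=e_{\rm HK}(S)$.*

b) *$s_{\rm perfd}(R)=s(S)$.*

c) *If $S$ is normal, Cohen–Macaulay or Gorenstein, then so is $R$.*

*Proof.* Take the ring $R$ of Section 3, with $e$ so large that $n\geqslant N$. Since $\pi^n\in\mathfrak m^N$ and $t^n\in\mathfrak n^N$, Proposition 3.2 gives the isomorphism and part c).

a) By Theorem 1, the map $R_{\rm perfd}/J_RR_{\rm perfd}\to C^\sharp/J_RC^\sharp$ is an almost isomorphism. The ideal $J_R$ contains $\pi^n$. So Proposition 4.1 gives an equality of modules over $A_\infty/p=A'_{\rm perf}/u$,
$$C^\sharp/J_RC^\sharp=S_{\rm perf}/JS_{\rm perf}.$$
Now apply n.1.2 a), b) and formula (1).

b) For any $M$, the quotient $M/I(M)$ is the image of $M$ in $E_R\otimes M$. Both $\psi$ and $E_R\otimes\psi$ are almost isomorphisms. Hence so is
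$$R_{\rm perfd}/I(R_{\rm perfd})\longrightarrow C^\sharp/I(C^\sharp).$$

Lemma 5.1 applies to the $R$-module $C^\sharp$ with its flat submodule $R\otimes_{P_e}P_\infty$, by Proposition 4.3 a). It also applies to the $S$-module $S_{\rm perf}$ with its flat submodule $S\otimes_PP_{\rm perf}$, by Lemma 2.2.

The modules $E_R[\pi^n]$ and $E_S[t^n]$ are injective hulls of $k$ over the same ring $R/\pi^n=S/t^n$. Over this ring $C^\sharp/\pi^n=S_{\rm perf}/t^n$. Therefore
$$C^\sharp/I(C^\sharp)\simeq S_{\rm perf}/I(S_{\rm perf})$$
as modules over $A_\infty/p$, and we conclude as in a). $\square$

Recall that $f$ lies in the extended plus closure $J^{\rm epf}$ of an ideal $J\subset R$ if there is a non-zero $g\in R$ such that $g^{1/m}f\in(J,p^m)R^+$ for all $m\geqslant1$.

**Corollary 5.2.** *In the situation of Theorem* 2 a), *the ideal $(J_R)^{\rm epf}$ corresponds to the tight closure $J^*$.*

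*Proof.* Let $J\subset J'\subset\mathfrak n$. By [HH, Theorem 8.17], $J'\subset J^*$ if and only if $e_{\rm HK}(J)=e_{\rm HK}(J')$. By [CLMST, Theorem F], $J'_R\subset(J_R)^{\rm epf}$ if and only if $e_{\rm perfd}(J_R)=e_{\rm perfd}(J'_R)$. Both closures are proper ideals, so the corollary follows from Theorem 2 a). $\square$

## 6. Transcendental multiplicities

In this section $k=\mathbb F_p$, where $p$ is an arbitrary prime.

### 6.1. A line bundle on a threefold

Let $Y$ be the square of an elliptic curve over $\mathbb F_p$. Let $F_1,F_2$ be the fibres of the two projections over the origin, and let $\Gamma$ be the diagonal. Set
$$H=F_1+F_2,\qquad M_1=F_1-F_2,\qquad M_2=\Gamma-F_1-F_2 .$$
These classes are pairwise orthogonal, and their squares are $2,-2,-2$. So
$$\chi(aH+bM_1+b'M_2)=a^2-b^2-b'^2 .$$
A line bundle on an abelian variety with $\chi\ne0$ has exactly one non-zero cohomology group [Mu, §16]. For such a bundle on $Y$ we therefore have $h^1=\max(0,-\chi)$.

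Let $\rho:X=\mathbb P(\mathcal O\oplus\mathcal O(M_1))\to Y$. Let $\xi$ be the tautological class, so that $\rho_*\mathcal O(j\xi)=\bigoplus_{b=0}^j\mathcal O(bM_1)$ for $j\geqslant0$. The class $\xi+2\rho^*H$ is ample, because $2H$ and $2H+M_1$ are ample.

Choose $\nu\geqslant1$ such that for $\mathcal O_X(1)=\mathcal O(\nu(\xi+2\rho^*H))$ the ring
$$\mathcal S=\bigoplus_{m\geqslant0}H^0(X,\mathcal O_X(m))$$
is generated in degree $1$. This is a normal domain of dimension $4$ with $\mathcal S_0=\mathbb F_p$. Set $\mathcal L=\rho^*\mathcal O(M_2)$.

**Proposition 6.1.** *The group $H^1(X,\mathcal L^q(m))$ vanishes unless $0\leqslant m\leqslant q$, and*
$$\sum_{m\in\mathbb Z}h^1(X,\mathcal L^q(m))=\frac{\log3}{16\nu}\,q^4+O(q^3).$$

*Proof.* Set $j=\nu m$. If $j<0$, then $\rho_*\mathcal L^q(m)=0$, and $R^1\rho_*\mathcal L^q(m)$ is a sum of line bundles of negative degree with respect to $H$. So $H^1=0$.

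If $j\geqslant0$, then
$$h^1(X,\mathcal L^q(m))=\sum_{b=0}^{j}h^1(Y,\,2jH+bM_1+qM_2),$$
and the bundles on the right have $\chi=4j^2-b^2-q^2$. For $j\geqslant q$ all these numbers are positive, which gives the vanishing.

There are $O(q)$ pairs $(j,b)$ with $\chi=0$. Each of them contributes $h^1=h^0+h^2=O(q^2)$. The other pairs form a Riemann sum, and the total is
$$\frac{q^4}{\nu}\iint_{0\leqslant y\leqslant x}\max\bigl(0,\,1-(4x^2-y^2)\bigr)\,dx\,dy+O(q^3).$$
Substitute $2x=r\cosh\theta$, $y=r\sinh\theta$. Then $dx\,dy=\frac12r\,dr\,d\theta$, and $\theta$ runs from $0$ to $\operatorname{artanh}\frac12=\frac12\log3$. The integral equals
$$\frac12\cdot\frac{\log 3}{2}\int_0^1(1-r^2)\,r\,dr=\frac{\log3}{16}.\qquad\square$$

### 6.2. Passage to modules of finite length

For a finitely generated graded $\mathcal S$-module $M$, denote by $M^{(q)}$ its pullback by the $q$-th power map. It is presented by the matrix obtained from a presentation matrix of $M$ by raising all entries to the $q$-th power.

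Choose a presentation $\mathcal O_X(-a_0)^{r_0}\to\mathcal O_X(-a_1)^{r_1}\to\mathcal L^{-1}\to0$ with $a_0\geqslant0$. Its dual
$$0\longrightarrow\mathcal L\longrightarrow\mathcal O_X(a_1)^{r_1}\overset{\alpha}\longrightarrow\mathcal O_X(a_0)^{r_0}\tag{4}$$
is exact, and the cokernel of $\alpha$ is locally free. So (4) remains exact after pullback by Frobenius.

Let $M$ be the cokernel of $\alpha:\mathcal S(a_1)^{r_1}\to\mathcal S(a_0)^{r_0}$. The module $M^{(q)}$ is generated in degree $-a_0q$. Let $H_q$ be its largest submodule of finite length. The sheaf associated with $M^{(q)}$ is locally free, so $M^{(q)}/H_q$ is torsion-free. The cohomology sequence of the pullback of (4) gives
$$H_q=\bigoplus_m\operatorname{Ker}\bigl(H^1(X,\mathcal L^q(m))\longrightarrow H^1(X,\mathcal O_X(a_1q+m))^{r_1}\bigr).$$
The sum $\sum_mh^1(X,\mathcal O_X(m))$ is finite. By Proposition 6.1, $H_q$ is therefore concentrated in degrees from $0$ to $q$, and
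$$\ell(H_q)=\frac{\log3}{16\nu}\,q^4+O(q^3).\tag{5}$$

Let $\kappa=\dim\mathcal S_1$ and $a=a_0+2$. Choose a non-zero $f\in\mathcal S_a$, and set $\mathfrak c=\mathcal S_{\geqslant a}$ and $\mathfrak b=\mathcal S_{\geqslant(\kappa+1)a}$. Consider the modules
$$N_1=M/\mathfrak cM,\qquad N_2=M/(f\mathfrak c+\mathfrak b)M,\qquad N_3=M/(f\mathcal S+\mathfrak b)M .$$
They are killed by $\mathfrak b$, so they have finite length.

**Lemma 6.2.** *For all $q$, $\ \ell(H_q)=\ell(N_1^{(q)})-\ell(N_2^{(q)})+\ell(N_3^{(q)})$.*

*Proof.* The submodule $\mathfrak c^{[q]}M^{(q)}$ lives in degrees $\geqslant2q$, so it meets $H_q$ trivially. In particular $f^qH_q=0$, and multiplication by $f^q$ identifies $M^{(q)}/H_q$ with $f^qM^{(q)}$. Hence the module
$$V=f^qM^{(q)}/f^q\mathfrak c^{[q]}M^{(q)}$$
has length $\ell(N_1^{(q)})-\ell(H_q)$.

The ideal $\mathfrak c^{[q]}$ contains the $aq$-th powers of a basis of $\mathcal S_1$, and therefore it contains $\mathcal S_{\geqslant\kappa aq}$. So $V$ vanishes in degrees $\geqslant((\kappa+1)a-a_0)q$, whereas $\mathfrak b^{[q]}M^{(q)}$ vanishes in all smaller degrees. It follows that the natural surjection from $V$ onto the kernel of $N_2^{(q)}\to N_3^{(q)}$ is bijective. Thus $\ell(V)=\ell(N_2^{(q)})-\ell(N_3^{(q)})$. $\square$

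### 6.3. Passage to ideals

Each $N_i$ is a quotient of $\mathcal S^{r_0}$. Identify $\mathcal S^{r_0}$ with the module of linear forms in the polynomial ring $\mathcal S[T]=\mathcal S[T_1,\dots ,T_{r_0}]$. Set $N_0=0$. For $0\leqslant i\leqslant3$, let $J_i\subset\mathcal S[T]$ be the ideal generated by $\mathfrak b$, by all products $T_jT_l$, and by the linear forms which map to zero in $N_i$.

Let $S$ be the completion of $\mathcal S[T]$ at the maximal ideal $(\mathcal S_{>0},T)$. It is a normal domain of dimension $4+r_0$ with residue field $\mathbb F_p$, and the ideals $J_iS$ are primary to its maximal ideal.

**Proposition 6.3.** $\displaystyle\ e_{\rm HK}(J_1S)-e_{\rm HK}(J_2S)+e_{\rm HK}(J_3S)-e_{\rm HK}(J_0S)=\frac{\log3}{16\nu}.$

*Proof.* The ring $\mathcal S[T]$ is free of rank $q^{r_0}$ over $\mathcal S[T_1^q,\dots ,T_{r_0}^q]$. The ideal $J_i^{[q]}$ is extended from an ideal of this subring with quotient $\mathcal S/\mathfrak b^{[q]}\oplus N_i^{(q)}$. Hence
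$$\ell(S/J_i^{[q]}S)=q^{r_0}\bigl(\ell(\mathcal S/\mathfrak b^{[q]})+\ell(N_i^{(q)})\bigr).$$
It remains to apply Lemma 6.2 and formula (5). $\square$

### 6.4. Mixed characteristic

**Theorem 3.** *Let $p$ be any prime.*

a) *There are a normal complete local domain $R$ of mixed characteristic with residue field $\mathbb F_p$, a Noether normalization $\mathbb Z_p[[x_2,\dots ,x_d]]\subset R$, and an ideal $J$ primary to the maximal ideal, such that $e_{\rm perfd}(J)$ is transcendental.*

b) *There are a complete local domain $R$ of mixed characteristic with residue field $\mathbb F_p$ and a Noether normalization of it such that $e_{\rm perfd}(R)$ is transcendental.*

*Proof.* By the Hermite–Lindemann theorem, $\log3$ is transcendental. So by Proposition 6.3 one of the four numbers $e_{\rm HK}(J_iS)$ is transcendental. Fix such an $i$.

To get a), apply Theorem 2 to the normal domain $S$, with $N$ so large that $\mathfrak n^N\subset J_iS$.

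For b), let $f_1,\dots ,f_l$ generate $J_iS$. Let $S'$ be the image of the homomorphism $\mathbb F_p[[Z_1,\dots ,Z_l]]\to S$, $Z_j\mapsto f_j$. Then $S'$ is a complete local domain, $S$ is finite over $S'$ with the same residue field, and the maximal ideal of $S'$ generates $J_iS$. By the formula for the behaviour of Hilbert–Kunz multiplicities in finite extensions [WY, Theorem 2.7],
$$e_{\rm HK}(J_iS)=[\operatorname{Frac}S:\operatorname{Frac}S']\cdot e_{\rm HK}(S').$$
So $e_{\rm HK}(S')$ is transcendental, and b) follows from Theorem 2 applied to $S'$. $\square$
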